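# The Slowest Growth of Log-Concave Random Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex hull of $n$ uniform points in a convex body in $\mathbb R^d$ has, in expectation, at least order $(\log n)^{d-1}$ and at most order $n^{(d-1)/(d+1)}$ vertices. The upper bound was recently extended to all log-concave distributions. This paper determines the lower bound for that class, including its constant. The smallest expected number of vertices over all log-concave distributions is asymptotic to $c_d(\log\log n)^{d-1}$, where $c_d$ is explicit and $c_2=3$. A single distribution, the law of the differences of $d+1$ independent exponential variables, attains this rate. Any distributions that attain it have density level sets approaching a simplex. The same order governs faces of every dimension.

## 1. Introduction

A point in a sample is a vertex of the sample's convex hull exactly when some linear score ranks it strictly first. The expected number of such points is a basic measure of the complexity of a sample, and it determines the probability that the next observation falls outside the current hull.

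For uniform samples from a convex body, the range of possible behavior has been known since Bárány and Larman (1988). The expected number of vertices lies between constant multiples of $(\log n)^{d-1}$ and $n^{(d-1)/(d+1)}$, and both orders occur. Work of Giannopoulos and Pafis (2026) and Pafis (2026a,b) carries much of this theory, including the upper bound, over to log-concave distributions.

The lower bound cannot carry over, since a Gaussian sample has only order $(\log n)^{(d-1)/2}$ vertices. This leaves a basic question: how few vertices can a log-concave random polytope have? I know of no earlier bound for the whole class that grows with $n$.

This paper answers the question. Theorem 1 says that the minimum is asymptotic to $c_d(\log\log n)^{d-1}$, and identifies both the constant and an extremal distribution. The bound holds even when the distribution is chosen anew for each $n$. Proposition 1 says that the simplicial shape of the extremal example is necessary. Theorem 2 solves the same problem for densities with a concave positive power.

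Section 2 sets up the problem, Section 3 states the main results, Section 4 gives the extension, and Section 5 concludes. Complete proofs are in the appendices.

### 1.1 Related Literature

The study of these hulls goes back to Rényi and Sulanke (1963) and Efron (1965). For uniform samples from a polytope, Bárány and Buchta (1993) found the leading constant, and showed that simplices are asymptotically extremal among convex bodies. Theorem 1 is the log-concave counterpart of their result.

Two ingredients of the proof come from this literature. Induction over parallel sections is the method of Bárány and Larman (1988). Approximating a corner of the sample by a Poisson process follows Groeneboom (1988). The additional ingredient here is an affine comparison with such a process that can be lifted from a section to the whole distribution with no loss in the leading constant.

For arbitrary distributions, Bárány, Fradelizi, Goaoc, Hubard and Rote (2020) relate the hull to the *wet part*, the set of points of low half-space depth. Pafis (2026b) shows that under log-concavity the wet part determines every expected face number up to constants. That result converts one unknown quantity into another, and I use it only to derive Corollary 1.

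Finally, the expected number of vertices increases with $n$ for uniform samples (Pafis and Tziotziou, 2026). For log-concave samples, the wet-part examples of Giannopoulos and Pafis (2026) imply that it can fall by an arbitrarily large factor. A lower bound at one sample size therefore does not pass to larger ones.

## 2. Model

### 2.1 Setting

Fix $d\ge2$. A distribution $\mu$ on $\mathbb R^d$ is *log-concave* if it has a density $f$ with $\log f$ concave. Let $X_1,X_2,\dots$ be independent draws from $\mu$, and put
$$P_n=\operatorname{conv}\{X_1,\dots,X_n\}.$$
Write $N_k(P_n)$ for the number of $k$-dimensional faces. By symmetry among the draws (Efron, 1965),
$$\mathbb E_\mu N_0(P_n)=n\int \mathbb P(x\notin P_{n-1})\,d\mu(x).\tag{1}$$

The *depth* of $x$ is the infimum of $\mu(H)$ over closed half-spaces $H$ containing $x$. Let $w_\mu(t)$ be the $\mu$-measure of the points of depth at most $t$.

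### 2.2 The Minimal Vertex Count

**Definition 1.** The *minimal vertex count* is
$$V_d(n)=\inf_\mu\ \mathbb E_\mu N_0(P_n),$$
where the infimum is over all log-concave distributions on $\mathbb R^d$.

### 2.3 An Example

Let $E_0,\dots,E_d$ be independent standard exponential variables, and let $\mu^*$ be the law of $(E_1-E_0,\dots,E_d-E_0)$. Integrating out $E_0$ gives the log-concave density
$$\frac1{d+1}\exp\Big((d+1)\min\{0,x_1,\dots,x_d\}-\sum_{i=1}^d x_i\Big).\tag{2}$$
Its level sets are homothetic simplices.

## 3. Main Results

### 3.1 The Slowest Growth

Let $(t_1,\dots,t_d)$ be uniform on $\{t\in[0,1]^d:\sum t_i=1\}$, and define
$$c_d=d(d+1)^2\;\mathbb E\left[\frac{1+\sum_i t_i^2}{\prod_i(1+t_i)^{d+1}}\right].$$

**Theorem 1.** *For every $d\ge2$, as $n\to\infty$,*
$$V_d(n)\ \sim\ \mathbb E_{\mu^*}N_0(P_n)\ \sim\ c_d(\log\log n)^{d-1}.$$
*In particular, $V_2(n)\sim3\log\log n$.*

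Thus the expected number of vertices tends to infinity uniformly over log-concave distributions. In the following consequence, $\asymp$ means equality up to positive constants depending only on $d$.

**Corollary 1.** *Take infima over log-concave $\mu$, and fix $0\le k\le d-1$. As $n\to\infty$ and $t\to0$,*
$$\inf_\mu\mathbb P(X_{n+1}\notin P_n)\sim c_d\frac{(\log\log n)^{d-1}}{n},$$
$$\inf_\mu\mathbb E_\mu N_k(P_n)\asymp(\log\log n)^{d-1},\qquad \inf_\mu w_\mu(t)\asymp t\Big(\log\log\frac1t\Big)^{d-1}.$$

The next result describes the distributions that come close to the minimum.

**Proposition 1.** *Let $\mu_n$ be log-concave with upper semicontinuous densities $f_n$, and suppose $\mathbb E_{\mu_n}N_0(P_n)\sim V_d(n)$. Then suitable affine images of the sets $\{f_n\ge n^{-1}\max f_n\}$ converge to a $d$-dimensional simplex in the Hausdorff metric.*

In particular, no sequence of centrally symmetric distributions is asymptotically optimal.

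### 3.2 Proof Sketch

**A local benchmark.** Near a vertex of a large level set, a sample from $\mu^*$ resembles a Poisson process that is uniform on an orthant in $d-1$ coordinates and exponential in the last. Around suitable points, I construct affine coordinates in which this process dominates a sample from an arbitrary log-concave distribution. Up to a small error, such a point is at least as likely to escape the hull as its counterpart in the benchmark.

**Counting suitable points.** Fix a direction, and a hyperplane beyond which the expected number of sample points is a small constant. Consider the parallel section at distance $\tau$ inside it. Coordinates that work within this section extend to the whole space, and the sections contribute with weight $d\tau/\tau$.

If $m$ points are expected beyond the section, log-concavity gives $d\log\tau\ge(1-o(1))\,d\log\log m$. Each added dimension therefore contributes a factor $\log\log n$. Using $d+1$ essentially disjoint half-spaces at each step gives the sharp constant.

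**Intuition.** For uniform samples, each logarithm counts the length scales between $1/n$ and $1$. Under $\mu^*$, the boundary of the sample is blurred over a fraction $1/\log n$ of its diameter. Only the scales between $1/\log n$ and $1$ remain.

### 3.3 Discussion

Theorem 1 is asymptotic, and it does not claim that $\mu^*$ is an exact minimizer for any finite $n$. For $d\le3$, Euler's relation gives the sharp constant for every face number. For $d\ge4$ and $k\ge1$, Corollary 1 gives the sharp order only.

Some restriction on tails is necessary. Rotationally invariant distributions with polynomial tails can have a bounded expected number of vertices (Carnal, 1970).

## 4. Stronger Concavity

For $0<\beta<\infty$, say that $f\ge0$ has *exponent $\beta$* if $\{f>0\}$ is convex and $f^{1/\beta}$ is concave there. Exponent $\infty$ means log-concave. For integer $\beta$, densities of exponent $\beta$ are the $d$-dimensional marginals of uniform distributions on convex bodies in $\mathbb R^{d+\beta}$.

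Let $V_{d,\beta}(n)$ be the minimal vertex count over densities of exponent $\beta$. Define
$$\Theta(y)=\begin{cases}y_+^{\beta+1},&\beta<\infty,\\ e^y,&\beta=\infty,\end{cases}\qquad
A_d(n)=\begin{cases}(\log n)^{d-1}\big/\prod_{j=2}^d(\beta+j),&\beta<\infty,\\ (\log\log n)^{d-1},&\beta=\infty.\end{cases}$$
Put $\theta=\Theta'$ and $J=\{\Theta>0\}$. Let $\mu_\beta$ be the distribution on the hyperplane $\{b\in\mathbb R^{d+1}:b_0+\dots+b_d=1\}$ with density proportional to $\theta(\min_i b_i)$. This density has exponent $\beta$.

The *corner process* $\Xi$ is the Poisson process on $(0,\infty)^{d-1}\times J$ with intensity $\Lambda=\theta(y)\,dz\,dy$. Let $\mathcal C=\operatorname{conv}\Xi+[0,\infty)e_d$ be its hull extended upward. With $\mathbf 1=(1,\dots,1)$, put
$$\psi(\lambda)=\mathbb P\big((\mathbf 1,\Theta^{-1}(\lambda))\notin\mathcal C\big),\qquad \kappa_{d,\beta}=\int_0^\infty\psi(\lambda)\,d\lambda .$$

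**Theorem 2.** *For $d\ge2$ and $0<\beta\le\infty$, the constant $\kappa_{d,\beta}$ is positive and finite, and*
$$V_{d,\beta}(n)\ \sim\ \mathbb E_{\mu_\beta}N_0(P_n)\ \sim\ d(d+1)\,\kappa_{d,\beta}\,A_d(n).$$

The order $(\log n)^{d-1}$ thus survives for every finite exponent. The iterated logarithm appears only at $\beta=\infty$.

## 5. Conclusion

Together with the upper bound of Pafis (2026b), these results complete the log-concave version of the Bárány–Larman bounds. Every expected face number lies between constant multiples of $(\log\log n)^{d-1}$ and $n^{(d-1)/(d+1)}$, and both orders are attained. Whether $\mu^*$ also gives the smallest leading constant for higher-dimensional faces when $d\ge4$ remains open.

## Appendix A. Supporting Results

Fix $0<\beta\le\infty$. Densities are taken upper semicontinuous, and a finite measure has exponent $\beta$ if its density does. I repeatedly use the theorem of Prékopa, Borell and Brascamp–Lieb: *integrating $k$ variables out of a function of exponent $\beta$ leaves a function of exponent $\beta+k$* (see Brascamp and Lieb, 1976).

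### A.1 The Corner Process

For each $K>0$ there is an increasing affine map $y\mapsto y'$ with $\Theta(y')=K\Theta(y)$. Given $a\in(0,\infty)^{d-1}$ and $k>0$, take $K=k\prod_j a_j$. Then
$$(z,y)\mapsto(z_1/a_1,\dots,z_{d-1}/a_{d-1},y')\quad\text{carries }k\Lambda\text{ to }\Lambda.\tag{3}$$

**Lemma A.1.**

1. *For $z\in(0,\infty)^{d-1}$ and $y\in J$, $\ \mathbb P((z,y)\notin\mathcal C)=\psi(\Theta(y)\prod_j z_j)$.*
2. *The function $\psi$ is nonincreasing, and $0<\kappa_{d,\beta}<\infty$.*
3. *For almost every $\lambda$, $\ \mathbb P\big((\mathbf 1,\Theta^{-1}(\lambda))\notin\operatorname{int}\operatorname{conv}\Xi\big)\le\psi(\lambda)$.*

*Proof.* Part 1 follows from (3) with $k=1$ and $a=z$.

For part 2, monotonicity holds because $\mathcal C$ is upward closed. Put $y_\lambda=\Theta^{-1}(\lambda)$. The half-space $\{\sum z_j+y\le d-1+y_\lambda\}$ has finite intensity. It is therefore empty with positive probability, so $\psi(\lambda)>0$.

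Next consider the $2^{d-1}$ sets in which $y<y_\lambda$ and each $z_j$ lies in a prescribed one of $(0,1)$ and $(1,2)$. Each has intensity $\lambda$. If all are occupied, then $(\mathbf 1,y_\lambda)\in\mathcal C$. Hence $\psi(\lambda)\le2^{d-1}e^{-\lambda}$.

For part 3, the points of $\Xi$ above height $y_\lambda$ almost surely have a full-dimensional hull whose projection contains $\mathbf 1$ in its interior. So $\operatorname{conv}\Xi$ has an interior point directly above $(\mathbf 1,y_\lambda)$. If $(\mathbf 1,y_{\lambda'})\in\mathcal C$ for some $\lambda'<\lambda$, then $\operatorname{conv}\Xi$ also has a point directly below, which makes $(\mathbf 1,y_\lambda)$ interior. The probability in part 3 is thus at most $\psi(\lambda-)$, and this equals $\psi(\lambda)$ outside a countable set. ∎

**Lemma A.2.** *We have $d(d+1)\kappa_{d,\infty}=c_d$, and $c_2=3$.*

*Proof.* Let $h(z)=\inf\{y:(z,y)\in\mathcal C\}$, so that $\kappa_{d,\infty}=\mathbb E e^{h(\mathbf 1)}$.

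The region below the hyperplane $y=b-\langle a,z\rangle$ has intensity $S=e^b/\prod a_j$ when all $a_j>0$. When some $a_j\le0$, it contains one of the countably many sets $\{z_i<1\text{ for }i\ne j,\ y<-k\}$, $k\in\mathbb N$, and these have infinite intensity. So almost surely every hyperplane of the first kind has finitely many points below it, and every hyperplane of the second kind has infinitely many.

Consequently $h$ is a finite convex function on the open orthant, and a supporting hyperplane $y=b-\langle a,z\rangle$ at $\mathbf 1$ has all $a_j>0$. Only finitely many points lie below $y=b+1-\langle a/2,z\rangle$. The projections of the points on the supporting hyperplane must therefore contain $\mathbf 1$ in their hull, since otherwise a small tilt would raise the hyperplane at $\mathbf 1$ while keeping it below all points. By general position there are exactly $d$ such points, and this set of points is unique.

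Apply the multivariate Mecke formula to these points $(z^i,y_i)$, $i=1,\dots,d$. Change variables from $(y_i)$ to $(b,a)$, with Jacobian $|\det(1,z^i)_i|$, and put $w^i_j=a_jz^i_j$. Writing $D=|\det(1,w^i)_i|$,
$$\kappa_{d,\infty}=\frac1{d!}\int S^{d+1}e^{-S}\,D\,e^{-\sum_i\|w^i\|_1-\|a\|_1}\,1\{a\in\operatorname{conv}(w^i)\}\,db\,da\,dw .$$
The $b$-integral equals $d!$. Substituting $a=\sum t_iw^i$, for which $da=D\,dt_1\cdots dt_{d-1}$, gives
$$\kappa_{d,\infty}=\int dt\int D^2e^{-\sum_i v_i\|w^i\|_1}\,dw,\qquad v_i=1+t_i.$$

The inner integral is $\prod v_i^{-(d-1)}\,\mathbb E D^2$. Here the matrix has one column $\mathbf 1\in\mathbb R^d$ and $d-1$ independent columns, each with independent exponential entries of means $1/v_i$. Each random column has second-moment matrix
$$\Sigma=\operatorname{diag}(v)^{-1}(I+\mathbf 1\mathbf 1^{\top})\operatorname{diag}(v)^{-1}.$$
Reducing linearly to $\Sigma=I$ and expanding the determinant shows that $\mathbb E D^2=(d-1)!\,\det\Sigma\;\mathbf 1^\top\Sigma^{-1}\mathbf 1$. Since $\sum v_i=d+1$,
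$$\det\Sigma=(d+1)\prod v_i^{-2},\qquad \mathbf 1^\top\Sigma^{-1}\mathbf 1=\sum v_i^2-(d+1)=1+\sum t_i^2 .$$
The $t$-simplex has volume $1/(d-1)!$, which proves the first claim.

For $d=2$, put $q=t(1-t)$. Then
$$\kappa_{2,\infty}=\int_0^1\frac{6(1-q)}{(2+q)^3}\,dt=\left[\frac{2t-1}{(2+q)^2}\right]_0^1=\frac12,$$
so $c_2=3$. ∎

### A.2 Arbitrary Distributions

In this subsection $\nu$ is a finite nonzero measure of exponent $\beta$ on $\mathbb R^d$, with density $f$. The next definition also applies when $d=1$, where a chart consists of $L$ alone and (5) reads $\nu(L\le y)\le\Theta(y)$.

**Definition A.1.** For $\eta>0$, an *$\eta$-chart* for $\nu$ is an affine bijection $(\ell,L)=(\ell_1,\dots,\ell_{d-1},L)$ of $\mathbb R^d$ such that
$$\nu(\ell_j\le0)\le\eta\quad\text{for every }j,\tag{4}$$
$$\nu(\ell\in B,\ L\le y)\le\operatorname{vol}(B)\,\Theta(y)\quad\text{for all Borel }B\subset\mathbb R^{d-1},\ y\in\mathbb R.\tag{5}$$
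Let $u_{\nu,\eta}(x)$ be the infimum of $\Theta(L(x))\prod_j\ell_j(x)$ over $\eta$-charts with all $\ell_j(x)>0$, with $\inf\emptyset=\infty$.

Each set $\{u_{\nu,\eta}<\lambda\}$ is a union of open sets, so it is measurable.

**Lemma A.3.** *Let $d\ge2$. If $u_{\nu,\eta}(x)<\lambda$, then the hull of a Poisson process of intensity $\nu$ misses $x$ with probability at least $\psi(\lambda)-(d-1)\eta$.*

*Proof.* Use as coordinates $(z,y)$ a chart that witnesses the inequality. Let $F_z(y)$ be the integral, up to height $y$, of the density of $\nu$ along the vertical line over $z$. By (5), $F_z\le\Theta$ for almost every $z$.

Delete the points of $\Xi$ with $\Theta(y)\ge F_z(\infty)$. Move each remaining point to the least height $y'$ with $F_z(y')=\Theta(y)$. By the mapping theorem, the result is a Poisson process whose intensity is $\nu$ restricted to $\{z_j>0\text{ for all }j\}$. Since $\Theta(y')\ge F_z(y')=\Theta(y)$, points only move upward, so their hull lies in $\mathcal C$.

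By Lemma A.1, $x\notin\mathcal C$ with probability at least $\psi(\lambda)$. (If $\Theta(L(x))=0$, this event is certain.) By (4), the rest of the Poisson process is empty with probability at least $1-(d-1)\eta$. ∎

The next lemma lifts charts from a section. Write points of $\mathbb R^d$ as $(r,w)\in\mathbb R\times\mathbb R^{d-1}$, and let $g(r)=\int f(r,w)\,dw$.

**Lemma A.4.** *Let $d\ge2$, let $t$ be interior to $\{g>0\}$, and let $\tau>0$ satisfy $\nu(r\ge t+\tau)\le\eta<\tau g(t)$. Let $\nu_t$ be the measure on $\mathbb R^{d-1}$ with density $\tau f(t,\cdot)$. Then*
$$u_{\nu,4\eta}(t,w)\le u_{\nu_t,\eta}(w)\quad\text{for every }w.$$

*Proof.* Let $(\ell_2,\dots,\ell_{d-1},L)$ be an $\eta$-chart for $\nu_t$. Define
$$\hat\ell_1=\frac{t+\tau-r}{\tau},\qquad \hat\ell_j=\ell_j(w)+a_j(r-t),\qquad \hat L=L(w)+a(r-t).$$
These functions form an affine bijection. On the section $r=t$ we have $\hat\ell_1=1$, and the others agree with the given chart. It therefore suffices to choose $a_j$ and $a$ so that they form a $4\eta$-chart. Condition (4) for $\hat\ell_1$ holds by assumption.

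*Choice of $a_j$.* The function
$$G(r,y)=\tau\int_{\ell_j(w)\le y}f(r,w)\,dw$$
is log-concave on $\mathbb R^2$ and continuous in $y$. Since $G(t,0)\le\eta<G(t,\infty)$, there is $y_0\ge0$ with $G(t,y_0)=\eta$.

The convex set $\{G>0\}$ contains a vertical segment around $(t,y_0)$ and points on both sides of the line $r=t$. So $(t,y_0)$ is an interior point, and $\log G$ has a supergradient $(p,q)$ there:
$$G(r,y)\le\eta\,e^{p(r-t)+q(y-y_0)}.$$
Here $q>0$, because $G(t,\infty)>\eta$. Choose $a_j$ with $p-qa_j=1/\tau$. Then
$$\nu(\hat\ell_j\le0)\le\eta+\int_{-\infty}^{t+\tau}G\big(r,y_0-a_j(r-t)\big)\frac{dr}\tau\le\eta+\eta\int_{-\infty}^{t+\tau}e^{(r-t)/\tau}\frac{dr}\tau=(1+e)\eta\le4\eta .$$

*Choice of $a$.* Use $(z,y)=(\ell_2,\dots,\ell_{d-1},L)$ as coordinates for $w$, with $z$ absent when $d=2$. Let $\tilde f(r,z,y)$ be the density of $\tau f(r,w)\,dw$ in these coordinates, and put
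$$F(r,z,y)=\int_{-\infty}^y\tilde f(r,z,y')\,dy'.$$
This function has exponent $\beta+1$. Thus $\Theta^{-1}\circ F$ is concave and continuous on the open convex set $U=\operatorname{int}\{F>0\}$. The projection of $U$ to the $r$-axis is an open interval containing $t$. On that interval define the concave function
$$\omega(r)=\sup\{\Theta^{-1}(F(r,z,y))-y:\ (r,z,y)\in U\}.$$

Condition (5) for $\nu_t$, together with continuity on $U$, gives $\omega(t)\le0$. Hence $\omega$ is finite, and $\omega(r)\le a(r-t)$ for some $a$. Since $\partial U$ is null and $F$ is continuous in $y$,
$$F\big(r,z,y-a(r-t)\big)\le\Theta(y)\quad\text{for almost every }(r,z)\text{ and every }y.$$
Integrate this against $dz\,dr/\tau$, which is Lebesgue measure in the coordinates $\hat\ell$. The result is (5) for $\nu$. ∎

**Lemma A.5.** *Let $d\ge2$. There are $c\in(0,\frac12)$ and $M_0$, depending only on $d$ and $\beta$, with the following property. If $\nu$ has mass $M\ge M_0$, there are closed half-spaces $H_0,\dots,H_d$ such that $\nu(H_i\cap H_j)\le1$ for $i\ne j$, and*
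$$\nu(H_i)\ge m_1:=\begin{cases}cM,&\beta<\infty,\\ M^c,&\beta=\infty.\end{cases}$$

*Proof.* A convex body $K$ is the closed convex hull of its exposed points (Straszewicz's theorem), so it has at least $d+1$ of them. Small caps $K\cap H_i$ at these points are pairwise disjoint and have positive volume. The same half-spaces work for all bodies sufficiently close to $K$.

By John's theorem, every convex body has an affine image between the unit ball and its $d$-fold dilate, and such bodies form a compact family. Hence there is $c_0=c_0(d)>0$ such that every $K$ has $d+1$ disjoint caps of volume at least $c_0\operatorname{vol}K$. Choose $\varepsilon$ with $(1-\varepsilon)^d=1-c_0/2$. If $0\in K$, each of these caps meets $(1-\varepsilon)K$ in volume at least $(c_0/2)\operatorname{vol}K$.

Place a maximum of $f$ at the origin. For $\beta<\infty$, let $K$ be the support of $\nu$, which is bounded by concavity and integrability. Then $f\ge\varepsilon^\beta f(0)$ almost everywhere on $(1-\varepsilon)K$, and $f(0)\operatorname{vol}K\ge M$. So $\nu(H_i)\ge c_0\varepsilon^\beta M/2$, and the overlaps are null.

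For $\beta=\infty$, let $K_s=\{f\ge e^{-s}f(0)\}$ and take $K=K_R$, where
$$R=\log M+(d+1)\log\log M.$$
Log-concavity gives $K_s\subset sK_1$ for $s\ge1$, and $f(0)\operatorname{vol}K_1\le eM$. For large $M$, therefore,
$$\nu(\mathbb R^d\setminus K)\le\int_R^\infty f(0)e^{-s}\operatorname{vol}K_s\,ds\le eM\int_R^\infty s^de^{-s}\,ds\le1 .$$
This bounds the overlaps, and it shows that $f(0)\operatorname{vol}K\ge M/2$. Since $f\ge e^{-(1-\varepsilon)R}f(0)$ on $(1-\varepsilon)K$,
$$\nu(H_i)\ge\tfrac14c_0Me^{-(1-\varepsilon)R}\ge M^{\varepsilon/2}$$
for large $M$. ∎

**Lemma A.6.** *Fix $d\ge1$ and $\lambda,\eta>0$. As $M\to\infty$, uniformly over measures $\nu$ of exponent $\beta$ and mass $M$,*
$$\nu(u_{\nu,\eta}<\lambda)\ge\big(d(d+1)\lambda-o(1)\big)A_d(M).$$

*Proof.* The proof is by induction on $d$.

Let $d=1$, so that $A_1=1$, and put $F(x)=\nu((-\infty,x])$. The function $\Theta^{-1}\circ F$ is concave on $\{F>0\}$. At a point with $0<F(x)<M$, a supporting line has positive slope and is a chart. So $u_{\nu,\eta}(x)\le F(x)$. By reflection, $u_{\nu,\eta}(x)\le M-F(x)$. The two tails give mass at least $2\lambda$ once $M\ge2\lambda$.

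Now let $d\ge2$. Fix $\delta\in(0,1)$ and put $\eta'=\eta/4$. Take a half-space $H$ with $\nu(H)\ge m_1$, and choose coordinates in which $H=\{r\ge r_0\}$. Let $T(t)=\nu(r\ge t)$, and choose $h$ with $T(h)=\eta'$. For $m_0\le m\le m_1$, define $t$ and $\tau$ by
$$T(t)=m,\qquad \tau=h-t.$$
Here $m_0>3\eta'$ is a large constant depending only on $d,\beta,\lambda,\eta,\delta$.

The distribution function $M-T$ is log-concave, so $g/(M-T)$ is nonincreasing on the interior of $\{g>0\}$. As $m\le M/2$, it follows that $g\le2g(t)$ on $[t,h]$. Thus the section measure $\nu_t$ has mass
$$\tau g(t)\ge(m-\eta')/2\ge m/3>\eta'.$$
Since $A_{d-1}(m/3)\sim A_{d-1}(m)$, the induction hypothesis gives, for $m_0$ large enough,
$$\nu_t(u_{\nu_t,\eta'}<\lambda)\ge(1-\delta)\,d(d-1)\lambda\,A_{d-1}(m).$$
By Lemma A.4 and Fubini's theorem,
$$\nu\big(H\cap\{u_{\nu,\eta}<\lambda\}\big)\ge(1-\delta)\,d(d-1)\lambda\int_{m_0}^{m_1}A_{d-1}(m)\,d\log\tau(m).\tag{6}$$

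The tail $T$ has exponent $\beta+d$. Therefore
$$\varphi=\begin{cases}m^{1/(\beta+d)}-\eta'^{\,1/(\beta+d)},&\beta<\infty,\\ \log(m/\eta'),&\beta=\infty,\end{cases}$$
is a concave function of $\tau$ that vanishes at $\tau=0$. So $\tau/\varphi$ is nondecreasing, and $d\log\tau\ge d\log\varphi$. For $m_0$ large enough this gives
$$d\log\tau\ge\frac{dm}{(\beta+d)m}\quad(\beta<\infty),\qquad d\log\tau\ge(1-\delta)\frac{dm}{m\log m}\quad(\beta=\infty).$$
In both cases $A_d(m_1)\sim A_d(M)$, so the integral in (6) is at least $(1-\delta-o(1))A_d(M)/(d-1)$. Since $\delta$ is arbitrary,
$$\nu\big(H\cap\{u_{\nu,\eta}<\lambda\}\big)\ge\big(d\cdot\lambda-o(1)\big)A_d(M).\tag{7}$$
This holds uniformly in $\nu$ and $H$, for any fixed $c\in(0,\frac12)$ in the definition of $m_1$.

Sum (7) over the $d+1$ half-spaces of Lemma A.5. Their overlaps cost at most $\binom{d+1}2$, which is negligible. ∎

### A.3 The Extremal Distribution

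**Lemma A.7.** *For $d\ge2$,*
$$\limsup_{n\to\infty}\frac{\mathbb E_{\mu_\beta}N_0(P_n)}{A_d(n)}\le d(d+1)\kappa_{d,\beta}.$$

*Proof.* Constants here depend only on $d$ and $\beta$. Write $\pi_n(x)=\mathbb P(x\notin P_{n-1})$. Divide the hyperplane $\sum b_i=1$ into $d(d+1)$ congruent regions, according to which coordinate is smallest and which is largest. Let $W$ be the region where $b_0$ is smallest and $b_d$ is largest. By (1), it suffices to show that
$$n\int_W\pi_n\,d\mu_\beta\le(\kappa_{d,\beta}+o(1))A_d(n).$$

*Coordinates.* Put $y=b_0$ and $z_j=b_j-b_0$ for $1\le j\le d-1$. The set where $b_0$ is smallest is
$$W_0=\Big\{z_j\ge0\text{ for all }j,\ \ \sum z_j\le1-(d+1)y\Big\}.$$
On $W_0$ the density is $k_0\theta(y)$ for a constant $k_0>0$. Let $s=y$ if $\beta<\infty$, and $s=1$ if $\beta=\infty$. Define
$$\zeta_j=\log(1+z_j/s),\qquad \lambda=k_0n\,\Theta(y)\prod_j(s+z_j).$$
Changing variables gives $n\,d\mu_\beta=\gamma\,d\lambda\,d\zeta$ on $W_0$. Here $\gamma=(\beta+1)/(\beta+d)$ for finite $\beta$, and $\gamma=1$ for $\beta=\infty$.

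*A uniform bound.* Given $b\in W$, put $z_0=0$ and consider the box
$$\Big\{b+\sum_{j=0}^{d-1}\sigma_j(e_j-e_d):\ |\sigma_j|\le\frac{s+z_j}{2d}\Big\}.$$
Because $b_d$ is the largest coordinate, all coordinates on this box are at least $y-s/2$. Also $s\,\theta(y-s/2)$ is a constant multiple of $\Theta(y)$. So each of the $2^d$ orthants of the box has probability at least a constant times $\lambda/n$. If all are occupied, then $b$ lies in the hull. Hence, for some $k_1>0$ and all $n\ge2$,
$$\pi_n\le2^de^{-k_1\lambda}\quad\text{on }W.\tag{8}$$

*The range of $\zeta$.* For $\beta=\infty$, let $a_n=\log\log n$ and $Q=[0,1]^{d-1}$. On $W$ we have
$$e^{\zeta_j}\le2-(d+1)y,\qquad -y=\log(k_0n/\lambda)+\sum_i\zeta_i.$$
Applying these to the largest $\zeta_j$ gives $e^{\zeta_j}\le C(\log n+|\log\lambda|)$ for every $j$.

For $\beta<\infty$, let $a_n=\log n$ and
$$Q=\Big\{\xi\in[0,\infty)^{d-1}:\ (\beta+d)\xi_j-\sum_i\xi_i\le1\text{ for all }j\Big\}.$$
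Here $ye^{\zeta_j}=b_j\le1$ and $\lambda=k_0n\,y^{\beta+d}e^{\sum\zeta_i}$. So $(\beta+d)\zeta_j-\sum\zeta_i\le\log(k_0n/\lambda)$.

In both cases, writing $\zeta=a_n\xi$, the points of $W$ satisfy
$$\xi\in\Big(1+\frac{C(1+|\log\lambda|)}{a_n}\Big)Q.\tag{9}$$

For finite $\beta$, the part of $Q$ with $\xi_1\ge\dots\ge\xi_{d-1}$ is the simplex with vertices $0$ and $(e_1+\dots+e_k)/(\beta+d-k)$ for $1\le k\le d-1$. Thus $\operatorname{vol}Q=1/\prod_{j=1}^{d-1}(\beta+j)$. In both cases,
$$\gamma\,a_n^{d-1}\operatorname{vol}Q=A_d(n).\tag{10}$$

*The local limit.* Fix $\lambda>0$ and $\xi\in\operatorname{int}Q$, and let $x_n=(z,y)$ be the corresponding point. Then $z_j/s\to\infty$, so $k_0n\,\Theta(y)\prod z_j\to\lambda$. For $\beta=\infty$ we have $-y\sim\log n$ and $z_j=o(\log n)$. For finite $\beta$ we have $y\to0$ and $z_j\to0$.

Apply the map (3) with $a=z$ and $k=k_0n$. The images of $x_n$ converge to $(\mathbf 1,\Theta^{-1}(\lambda))$. By the estimates just given, the preimage of any fixed compact subset of $(0,\infty)^{d-1}\times J$ eventually lies in $W_0$. On that compact set the image of $n\mu_\beta$ is then exactly $\Lambda$, so the transformed sample converges there to $\Xi$ in total variation.

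An interior point of $\operatorname{conv}\Xi$ is interior to the hull of finitely many of its points. Part 3 of Lemma A.1 therefore gives $\limsup\pi_n(x_n)\le\psi(\lambda)$ for almost every $\lambda$.

*Conclusion.* We have
$$n\int_W\pi_n\,d\mu_\beta=\gamma\,a_n^{d-1}\iint 1_W\,\pi_n\,d\xi\,d\lambda.$$
By (8) and (9), the integrand has an integrable majorant for large $n$, and it eventually vanishes at each $(\xi,\lambda)$ with $\xi\notin Q$. The reverse Fatou lemma and (10) finish the proof. ∎

## Appendix B. Proofs of the Main Results

### B.1 Proof of Theorem 2

By Lemmas A.1 and A.7, only the lower bound remains. Let $\mu_n$ be any sequence of distributions of exponent $\beta$. Put $M_n=n+n^{2/3}$ and $\nu_n=M_n\mu_n$, and let $\pi_n(x)=\mathbb P(x\notin P_{n-1})$ under $\mu_n$.

A Poisson process of intensity $\nu_n$ has fewer than $n$ points with probability at most $2n^{-1/3}$, by Chebyshev's inequality. Fix $\eta>0$. For all large $n$ and every $\lambda$, Lemma A.3 then gives
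$$\pi_n\ge\psi(\lambda)-d\cdot\eta\quad\text{on }\{u_{\nu_n,\eta}<\lambda\}.$$
By Lemma A.6, for every $v>0$,
$$\liminf_n\frac{\nu_n(\pi_n>v)}{A_d(n)}\ge d(d+1)\sup\{\lambda>0:\psi(\lambda)>v+d\cdot\eta\},$$
where an empty supremum is zero.

Integrate over $v$, using Fatou's lemma, the monotonicity of $\psi$, identity (1) and $M_n\sim n$:
$$\liminf_n\frac{\mathbb E_{\mu_n}N_0(P_n)}{A_d(n)}\ge d(d+1)\int_0^\infty\big(\psi(\lambda)-d\cdot\eta\big)_+\,d\lambda .$$
Now let $\eta\downarrow0$. The sequence $\mu_n$ was arbitrary, so the bound holds for $V_{d,\beta}(n)$. ∎

### B.2 Proof of Theorem 1

Put $x_0=0$ and
$$b_i=(d+1)x_i-\sum_jx_j+\frac1{d+1},\qquad 0\le i\le d.$$
This affine bijection carries the density (2) to one proportional to $e^{\min_i b_i}$. Hence $\mu^*$ is affinely equivalent to $\mu_\infty$. Theorem 2 with $\beta=\infty$ and Lemma A.2 give the result. ∎

### B.3 Proof of Corollary 1

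The first statement follows from (1) and Theorem 1.

Theorem 1.3 of Pafis (2026b) states that $\mathbb E_\mu N_k(P_n)\asymp n\,w_\mu(1/n)$ for every log-concave $\mu$ on $\mathbb R^d$, every $0\le k\le d-1$, and every $n\ge n_d$, with constants independent of $\mu$. Taking infima and applying Theorem 1 gives the second statement, and the third at $t=1/n$. Monotonicity of $w_\mu$ extends the third to all small $t$. ∎

### B.4 Proof of Proposition 1

Let $K^{(n)}$ be the body $K_R$ in the proof of Lemma A.5, applied to $\nu_n=M_n\mu_n$. With the mode at the origin, log-concavity gives
$$K_{\log n}\subset K_R\subset(R/\log n)\,K_{\log n},$$
and $R/\log n\to1$. It therefore suffices to treat $K^{(n)}$.

Normalize these bodies by John's theorem. Suppose a subsequence converges to a body that is not a simplex. The limit has at least $d+2$ exposed points. Along the subsequence, the proof of Lemma A.5 then supplies $d+2$ half-spaces, for some fixed $c\in(0,\frac12)$.

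Summing (7) over them and repeating Section B.1 yields
$$\liminf\frac{\mathbb E_{\mu_n}N_0(P_n)}{(\log\log n)^{d-1}}\ge d(d+2)\kappa_{d,\infty}=\frac{d+2}{d+1}\,c_d$$
along that subsequence. This contradicts the hypothesis and Theorem 1. Every limit point is therefore a simplex. Since all simplices are affinely equivalent, the result follows. ∎

## References

Bárány, I., and C. Buchta (1993). Random polytopes in a convex polytope, independence of shape, and concentration of vertices. *Mathematische Annalen* 297.

Bárány, I., M. Fradelizi, X. Goaoc, A. Hubard, and G. Rote (2020). Random polytopes and the wet part for arbitrary probability distributions. *Annales Henri Lebesgue* 3.

Bárány, I., and D. G. Larman (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35.

Brascamp, H. J., and E. H. Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* 22.

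Carnal, H. (1970). Die konvexe Hülle von $n$ rotationssymmetrisch verteilten Punkten. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 15.

Efron, B. (1965). The convex hull of a random set of points. *Biometrika* 52.

Giannopoulos, A., and M. Pafis (2026). Wet-part doubling for log-concave probability measures. arXiv:2611.29020.

Groeneboom, P. (1988). Limit theorems for convex hulls. *Probability Theory and Related Fields* 79.

Pafis, M. (2026a). Economic cap coverings for log-concave measures. arXiv:2611.29013.

Pafis, M. (2026b). Random polytopes under wet-part doubling. arXiv:2612.01179.

Pafis, M., and N. Tziotziou (2026). Monotonicity of the expected number of vertices of random polytopes in arbitrary dimension. arXiv:2612.45548.

Rényi, A., and R. Sulanke (1963). Über die konvexe Hülle von $n$ zufällig gewählten Punkten. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 2.
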